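\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Rational surfaces in $\PP^4$ that lie on no quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the symmetry of the icosahedron to construct a new family of smooth rational surfaces in $\PP^4$. They have degree $12$ and sectional genus $12$, and they lie on no quintic hypersurface. We also complete the classification of smooth rational surfaces of degree $11$ and sectional genus $11$.
\end{abstract}

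\maketitle

\section{Introduction}

The smooth surfaces in $\PP^4$ that are not of general type form finitely many families \cite{EP}, all of degree at most $52$ \cite{DS}. Few of these families are known, see \cite{DES}, \cite{Po} and \cite{Sch}. By a computer search over $\mathbb{F}_2$, v.~Bothmer, Erdenberger and Ludwig \cite{BEL} found a family of rational surfaces of degree $d=11$ and sectional genus $\pi=11$ with two $6$-secants. Abo and Ranestad \cite{AR} then constructed five families with $d=12$ and $\pi=13$, see also \cite{AS}. To our knowledge no rational surface with $d\ge 12$ and other invariants has been found, and every known smooth rational surface in $\PP^4$ lies on a quintic. For $d=\pi=11$, v.~Bothmer and Ranestad \cite{BR} showed that at most three Hilbert functions are possible. The surfaces with the first two are classified in \cite{Po} and \cite{BR}. The third case was left open.

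Our main result, Theorem \ref{t-main}, gives a family of smooth rational surfaces in $\PP^4$ with
\[
 d=12,\qquad \pi=12,\qquad K^2=-7
\]
that lie on no quintic. This disproves the expectation that every smooth rational surface in $\PP^4$ lies on a quintic, which we recall being attributed to Ellingsrud and Peskine. Our second result, Theorem \ref{t-eleven}, excludes the third Hilbert function of \cite{BR}. So the family of \cite{BEL} was the last one missing for $d=\pi=11$. We do not decide whether rational surfaces of degree $13$ or more exist.

As in \cite{BEL} we look for special configurations of basepoints in $\PP^2$, but we obtain the special position from a group action. All calculations can then be done by hand. Finite groups have been used to construct surfaces in $\PP^4$ at least since \cite{HM}. The abstract surface that we embed is classical: it is the Clebsch cubic blown up in its ten Eckardt points \cite{Hi}. The study of a surface through its cohomology modules and their restrictions to special lines and planes is taken from \cite{DES} and \cite{BR}.

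Section \ref{surface} describes the linear system, and Section \ref{smooth} shows that it is very ample. In Section \ref{equations} we determine the cohomology of the ideal sheaf and obtain the family. Section \ref{eleven} treats degree $11$ and is independent of the rest. The ground field is $\CC$.

\section{The surface}\label{surface}

Put $\zeta=e^{2\pi i/5}$ and $\gamma=(1+\sqrt5)/2$. Let $U=\CC^3$ have coordinates $z,u,v$ and the quadratic form $z^2+4uv$. This form is positive definite on the real subspace $z=\bar z$, $v=\bar u$. The vectors
\[
 e_\infty=(\sqrt5,0,0),\qquad e_k=(1,\zeta^k,\zeta^{-k})\quad(k\in\ZZ/5)
\]
and their negatives are the vertices of a regular icosahedron. Let $G\cong A_5$ be its rotation group. The vertices give six points $P_i=[e_i]$ of $\PP^2$, on which $G$ acts doubly transitively. The centers of the faces give ten points $Q_1,\dots,Q_{10}$, namely
\[
 (z:\zeta^k:\zeta^{-k})\qquad\text{with}\qquad n(z):=z^2+3z+1=0 .
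\]
The stabilizers of the $P_i$ and the $Q_j$ are the dihedral subgroups of order $10$ and $6$. The stabilizer of $P_\infty$ is generated by
\[
 \rho(z,u,v)=(z,\zeta u,\zeta^{-1}v),\qquad \sigma(z,u,v)=-(z,v,u).
\]

Each of the $15$ involutions fixes a line of $\PP^2$, its \emph{mirror}, and one further point. The mirror of $\sigma$ is $u=v$. We parametrize it by
\[
 ye_\infty+e_0=(z,1,1),\qquad z=1+\sqrt5\,y .
\]
Every mirror contains two of the $P_i$ and two of the $Q_j$, and every $Q_j$ lies on three mirrors. The mirrors of three commuting involutions form a triangle, whose vertices lie on no other mirror. The five triangles are permuted cyclically by $\rho$. The triangle of $\sigma$ has the sides $P_\infty P_0$, $P_1P_4$, $P_2P_3$. The opposite vertices are, in this order,
\[
 T_0=(0:1:-1),\qquad T_-=[e_\infty-e_0],\qquad T_+=[e_\infty+e_0].
\]
We write $\tau$ for the half turn about $T_+$. It exchanges $e_\infty$ and $e_0$, and acts on the indices as $(\infty\,0)(1\,4)$.

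Let $S$ be the blowup of $\PP^2$ in the $P_i$ and $Q_j$, with exceptional curves $E_i$ and $F_j$. Let $L$ be the class of a line and
\[
 H=14L-2\sum_i E_i-4\sum_j F_j .
\]
Then $H^2=12$, $H\cdot K=10$ and $K^2=-7$, so $H$ has genus $12$. The strict transforms of the mirrors are also called mirrors, and $M\subset S$ is the mirror of $\sigma$. We have $M^2=-3$ and $H\cdot M=2$.

\begin{lem}\label{l-nocurve}
An effective divisor of class $c(2L-\sum F_j)$ is zero. In particular, a $G$-invariant effective divisor that is disjoint from the mirrors and the $E_i$ is zero.
\end{lem}

\begin{proof}
For each root $z_0$ of $n$ the smooth conic $z^2=z_0^2uv$ contains five of the $Q_j$ and no $P_i$. The two strict transforms have self-intersection $-1$ and intersection number $4$. So their sum $4L-\sum F_j$ is nef. Intersecting with this class gives $-2c\ge0$, and intersecting with $L$ gives $2c\ge0$. An invariant divisor has class $aL-b\sum E_i-c\sum F_j$, and the disjointness gives $b=0$ and $a=2c$.
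\end{proof}

Put $p=uv$ and
\[
 f=f_0+(u^5+v^5)f_1+(u^5-v^5)^2f_2,
\]
where
\begin{align*}
 f_0&=z^{12}p-43z^{10}p^2+335z^8p^3+215z^6p^4-1135z^4p^5+671z^2p^6+22p^7,\\
 f_1&=-45z^9+564z^7p-927z^5p^2+270z^3p^3+105zp^4,\\
 f_2&=585z^4-126z^2p+18p^2 .
\end{align*}

\begin{prop}\label{p-form}
The form $f$ is invariant under $\rho$ and $\sigma$, and defines a section of $\sO_S(H)$.
\end{prop}

\begin{proof}
The invariance and the double point at $P_\infty$ are visible. By invariance it remains to consider the points $(z:1:1)$ with $(z-1)n(z)=0$. There we use local coordinates $(z,\theta)$ with $u=e^{i\theta}$ and $v=e^{-i\theta}$. For $\eta=u^5+v^5-2=-25\theta^2+\cdots$ we have
\begin{equation}\label{e-local}
 f=(f_0+2f_1)+(f_1+4f_2)\,\eta+f_2\,\eta^2 .
\end{equation}
The claim now follows from two identities for $p=1$, which are multiplied out in the Appendix:
\begin{equation}\label{e-identities}
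\begin{aligned}
 f_0+2f_1&=n^4(z-1)^2(z^2-10z+22),\\
 f_1+4f_2&=-3n^2(15z^5-90z^4+187z^3-222z^2+109z-24).
\end{aligned}
\end{equation}
\end{proof}

Let $s_i=f\circ g^{-1}$, where $g\in G$ is any element with $gP_\infty=P_i$. These six sections of $\sO_S(H)$ are permuted by $G$ like the $P_i$. Let $W$ be their span. On the line $(z,1,1)$ every element of $W$ is the product of
\[
 m=n^4(z-1)^2=5^5y^2(y^2+\sqrt5\,y+1)^4
\]
and a polynomial of degree at most $2$ in $y$. This polynomial is its restriction to $M$.

\begin{prop}\label{p-restrict}
We have $\sum s_i=0$, and $W$ is the irreducible representation of $G$ of dimension $5$. On $M$ we have $s_1=s_4$, $s_2=s_3$ and
\begin{equation}\label{e-M}
\begin{aligned}
 s_\infty&=5y^2-8\sqrt5\,y+13, & s_1+s_2&=-9(y^2+1)+8\sqrt5\,y,\\
 s_0&=13y^2-8\sqrt5\,y+5, & s_1-s_2&=-7\sqrt5\,(y^2+1)+32y .
\end{aligned}
\end{equation}
On $E_\infty$ we have, up to a common factor,
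\begin{equation}\label{e-E}
 s_\infty=5uv,\qquad s_k=-uv+7(\zeta^{-2k}u^2+\zeta^{2k}v^2).
\end{equation}
\end{prop}

\begin{proof}
The formula for $s_\infty$ is \eqref{e-identities}. As a binary form of degree $12$, the factor $m$ is invariant under $\tau$. So $\tau$ reverses the coefficients of a restriction, and this gives $s_0$. Using $\sigma$ and $\tau$ we see that $s_1=s_4$ and $s_2=s_3$ on $M$, and that both are combinations of $y^2+1$ and $y$. They are therefore determined by their values at $T_\pm$, where $y=\pm1$.

At $T_+,T_-,T_0$ the function $f/(z^2+4uv)^7$ equals $10\sqrt5/4^7$ times $\gamma^{-1},\gamma,-\sqrt5$. An element of order $3$ rotates the triangle. So at each vertex $s_\infty=s_0$, $s_1=s_4$ and $s_2=s_3$ are proportional to these three numbers in some order, and $-\sqrt5$ belongs to the opposite side. Hence $(s_\infty,s_1,s_2)$ equals
\begin{align*}
 &(18-8\sqrt5,\ 7-3\sqrt5,\ -25+11\sqrt5)&&\text{at } y=1,\\
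 &(18+8\sqrt5,\ -25-11\sqrt5,\ 7+3\sqrt5)&&\text{at } y=-1 .
\end{align*}
This proves \eqref{e-M}. The invariant form $\sum s_i$ of degree $14$ thus vanishes on $15$ lines, so it is zero. The permutation representation $\CC^6$ is the sum of the trivial one and the irreducible one of dimension $5$, which identifies $W$.

On $E_\infty$ we scale so that $s_\infty=5uv$. The $\sigma$-invariant section $s_0$ has the form $auv+b(u^2+v^2)$, and $s_k=s_0\circ\rho^{-k}$. From $\sum s_i=0$ we get $a=-1$. At $u=v$, that is at $y=\infty$, we have $s_\infty:s_0=5:13$. So $b=7$.
\end{proof}

We obtain an equivariant rational map
\[
 \phi\colon S\dashrightarrow\PP^4=\Bigl\{\sum s_i=0\Bigr\}\subset\PP^5 .
\]
By Proposition \ref{p-restrict}, $W$ has no basepoint on the mirrors or the $E_i$, and $\phi$ embeds each of these curves as a conic. The conic $\phi(M)$ spans the plane $\Pi=\{s_1=s_4,\ s_2=s_3\}$. On $\Pi$ we use the coordinates
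\[
 X=s_\infty-s_0,\qquad Y=s_1+s_2=-\tfrac12(s_\infty+s_0),\qquad Z=s_1-s_2 .
\]
By \eqref{e-M} the equation of $\phi(M)$ is
\begin{equation}\label{e-conic}
 X^2+4(Z+\sqrt5\,Y)^2=64Y^2 .
\end{equation}
Outside $M$ the involution $\sigma$ has five fixed points on $S$. These are $T_0$ and one point on each of the four exceptional curves that meet $M$.

\begin{lem}\label{l-five}
These five points are not basepoints of $W$, and they are mapped to $\Pi\setminus\phi(M)$.
\end{lem}

\begin{proof}
We shall see that $s_\infty\ne0$ at each of them. Since $s_\infty$ is $\sigma$-invariant, the anti-invariant sections vanish there, and the images lie in $\Pi$.

The image of $T_0$ is $(X:Y:Z)=(0:\sqrt5:\pm1)$. The image of the point $u=-v$ of $E_\infty$ is $(20:5:7\sqrt5)$. Neither satisfies \eqref{e-conic}. The same holds for the point on $E_0$, by applying $\tau$.

Now let $Q=(z:1:1)$ with $n(z)=0$. Then
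\[
 (z-1)^2=-5z,\qquad (z^2+4)^2=-45z,\qquad f_2=567z^4,
\]
and $z=-y^2$, $y+y^{-1}=-\sqrt5$, $y-y^{-1}=\epsilon\in\{\pm1\}$. The leading terms of the $s_i$ are quartic forms on the tangent plane at $Q$. We divide them by the leading coefficient $25(z-1)^2$ of $m$. The tangent vectors
\[
 t=\partial_z,\qquad t'=(z^2+4)^{-1/2}\,\partial_\theta
\]
are orthogonal and of equal length in the invariant metric. The point in question is the direction of $t'$. The values $s_i(t)$ are given by \eqref{e-M}, and \eqref{e-local} gives
\[
 s_\infty(t')=\frac{625f_2}{25(z-1)^2(z^2+4)^2}=63y^4 .
\]
Applying $\tau$, which replaces $y$ by $y^{-1}$ and multiplies by $y^2$, we get $s_0(t')=63y^{-2}$. After dividing everything by $y$ we have
\[
 X(t)=-8\epsilon,\quad Z(t)=67,\quad X(t')=63\cdot4\epsilon,\quad Y(t')=63\sqrt5 .
\]
The rotation of order $3$ about $Q$ has two orbits on the indices, and both are $\sigma$-stable. The difference of the two orbit sums of the $s_i$ restricts to $X\pm2Z$ on $\Pi$. Its leading term is a binary quartic invariant under this rotation, hence a multiple of the fourth power of the length. So $X\pm2Z$ takes the same value at $t$ and $t'$, and $Z(t')$ is rational. The image point is thus $(4\epsilon:\sqrt5:r)$ with $r$ rational, while \eqref{e-conic} would require $(r+5)^2=76$.
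\end{proof}

Let $\Lambda_i$ be the plane of the conic $\phi(E_i)$. By \eqref{e-E}, $\Lambda_\infty$ is defined by the two forms $g_\pm=\sum_k\zeta^{\pm k}s_k$. We have
\begin{equation}\label{e-g}
 2g_\pm|_\Pi=\sqrt5\,Z-X-3Y,\qquad g_\pm|_M=4\sqrt5\,y-8 .
\end{equation}

\begin{lem}\label{l-disjoint}
\begin{enumerate}
\item $\Lambda_\infty$ does not meet the images of $E_0,\dots,E_4$ or of the ten mirrors $P_iP_j$ with $i,j\neq\infty$.
\item $\Pi$ does not meet the images of $E_1,\dots,E_4$ or of the twelve mirrors outside the triangle of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Comparing $g_+\pm g_-$ with their transforms under $\tau$ shows that $\Lambda_\infty\cap\Lambda_0\subset\Pi\cap\{X=0\}$. Only the points $u=\pm v$ of $E_\infty$ map to $\Pi$, and $X\ne0$ at both. So $\phi(E_\infty)\cap\Lambda_0=\emptyset$, and by double transitivity $\phi(E_i)\cap\Lambda_j=\emptyset$ for all $i\ne j$.

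Let $x$ lie on the mirror $M'$ of an involution $\sigma'$ that moves $\infty$, and suppose $\phi(x)\in\Lambda_\infty$. Using $\rho$ we may assume $\sigma'(\infty)=0$, so that $\sigma'$ is $\tau$ or $\sigma\tau$. Then $\phi(x)\in\Lambda_\infty\cap\Lambda_0$ is fixed by $\sigma$. Since $\phi$ is injective on $M'$, the point $x$ is fixed by $\sigma$, so it is one of $T_0,T_\pm$. By \eqref{e-g} none of these maps to $\Lambda_\infty$.

(2) For $k\neq 0,\infty$ a point of $\Pi\cap\phi(E_k)$ would lie in $\sigma\Lambda_k=\Lambda_{-k}$, which we have excluded. Let $M'$ be the mirror of an involution $\sigma'$ that does not commute with $\sigma$. The coordinates of a point of $\Pi\cap\phi(M')$ are constant on the orbits of $\langle\sigma,\sigma'\rangle$, a dihedral group of order $6$ or $10$. Up to order they are $(1,1,1,-1,-1,-1)$ or $(5,-1,\dots,-1)$. The points of $\Pi$ of this shape are $(\pm2:0:\pm2)$ and $(\pm6:-2:0)$. They do not satisfy \eqref{e-conic}. By symmetry no point of this shape lies on the image of any mirror.
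\end{proof}

\section{Smoothness}\label{smooth}

\begin{prop}
$W$ has no basepoints.
\end{prop}

\begin{proof}
By Lemma \ref{l-nocurve} there is no fixed component. The image of $\phi$ is nondegenerate and contains a conic, so it is a surface. Hence there are fewer than $H^2=12$ basepoints. On the other hand every $G$-orbit on $S$ has at least $12$ points. Indeed, the only points of $\PP^2$ with a stabilizer of order greater than $5$ are the $P_i$ and $Q_j$, and these stabilizers fix no tangent direction.
\end{proof}

We call $x\in S$ \emph{simple} if the scheme $\phi^{-1}(\phi(x))$ is the reduced point $x$.

\begin{prop}\label{p-mirror}
Every point of a mirror is simple.
\end{prop}

\begin{proof}
The equations of $\Pi$ vanish on $M$ and define a pencil in $|H-M|$. Let $\Gamma$ be its fixed part. On $E_\infty$ the section $s_1-s_4$ is a nonzero multiple of $u^2-v^2$. So neither $E_\infty$ nor $M$ is a component of $\Gamma$. By Lemma \ref{l-disjoint}, $\Gamma$ is disjoint from $E_1,\dots,E_4$ and from the twelve mirrors outside the triangle of $\sigma$. It is also invariant under $\sigma$ and $\tau$. Hence
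\[
 \Gamma\equiv aL-b(E_\infty+E_0)-c_0F^0-c_1F^1-c_2F^2-c_3F^3,\qquad b\ge0 .
\]
Here $F^1$ is the sum of the two $F_j$ that meet $M$, and $F^2,F^3$ are the corresponding sums for the other two sides. The sum $F^0$ belongs to the four $Q_j$ off the triangle.

These four points form an orbit of $\langle\sigma,\tau\rangle$ and are in general position. A line through two of them passes through a vertex, so it is not a mirror. Thus each of the twelve mirrors contains exactly one of the four points. It meets two sides of the triangle in points $P_i$, so its second point $Q_j$ lies on the third side. This gives
\[
 a=c_0+c_1=b+c_0+c_2=b+c_0+c_3 .
\]
Since $2L-F^0$ is nef, we get
\[
 0\le\Gamma\cdot M=c_0-3b-c_2,\qquad 0\le\tfrac12\,\Gamma\cdot(2L-F^0)=b+c_2-c_0 .
\]
So $b=0$, all $c_i$ are equal, and $a=2c_0$. Lemma \ref{l-nocurve} gives $\Gamma=0$.

The base scheme of the pencil therefore has length $(H-M)^2=5$, and it consists of the five points of Lemma \ref{l-five}. So the scheme $\phi^{-1}(\Pi)$ is the disjoint union of $M$ and these points. The claim follows, because $\phi$ embeds $M$ and the five points do not map to $\phi(M)$.
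\end{proof}

\begin{prop}\label{p-exceptional}
Every point of an $E_i$ is simple.
\end{prop}

\begin{proof}
The sections $g_\pm$ define a pencil in $|H-E_\infty|$. By \eqref{e-g} their restrictions to $M$ have simple zeros at $y=\infty$ and $y=2/\sqrt5$. So as plane curves they have multiplicity exactly $3$ at $P_\infty$. They are eigenvectors of $\rho$ with eigenvalues $\zeta^{\pm1}$, so their leading terms are multiples of $u^2v$ and $uv^2$. We have found seven basepoints of the pencil: the two points $uv=0$ of $E_\infty$, and the $\rho$-orbit of the point $y=2/\sqrt5$ of $M$.

The fixed part $\Gamma$ is invariant under $\rho$ and $\sigma$, and contains neither $E_\infty$ nor $M$. By Lemma \ref{l-disjoint} its class is $aL-bE_\infty-c'F'-c''F''$, where $F'$ and $F''$ are the sums over the two orbits of $\langle\rho,\sigma\rangle$ on the $F_j$. On a mirror not through $P_\infty$, the two $Q_j$ are exchanged by an involution in $\langle\rho,\sigma\rangle$. Every $Q_j$ lies on such a mirror, so Lemma \ref{l-disjoint} gives $a=2c'=2c''$. Then $\Gamma\cdot E_\infty=b$ and $\Gamma\cdot M=-b$. So $b=0$, and $\Gamma=0$ by Lemma \ref{l-nocurve}. As $(H-E_\infty)^2=7$, the base scheme consists of the seven reduced points.

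Thus the set $\phi^{-1}(\Lambda_\infty)$ consists of $E_\infty$ and five points on mirrors, which are simple. It remains to show that $d\phi$ is injective at the two basepoints on $E_\infty$. They are exchanged by $\sigma$, so we consider $v=0$. The form $h=\sum_k\zeta^{-2k}s_k$ has the same eigenvalue under $\rho$ as $v^2$ and $u^3$. By \eqref{e-M},
\[
 h(z,1,1)=m\cdot(7z^2-42z+62)=7z^{12}+28z^{11}+\cdots .
\]
So $h=7z^{12}v^2+28z^{11}u^3+\cdots$. In the local coordinates $u$ and $w=v/u$ on $S$, with $z=1$, the sections $f$ and $h$ have the linear terms $w$ and $28u$.
\end{proof}

\begin{prop}\label{p-embedding}
$\phi$ embeds $S$ in $\PP^4$ as a surface of degree $12$ and sectional genus $12$.
\end{prop}

\begin{proof}
Let $B$ be the blowup of $S\times S$ along the diagonal, with exceptional divisor $\Xi$ and projections $p_1,p_2$. The composition
\[
 p_1^*\sO_S(-H)\to W^*\otimes\sO_B\to p_2^*\phi^*T_{\PP^4}(-1)
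\]
vanishes on $\Xi$. It defines a section of the rank $4$ bundle
\[
 \mathcal E=p_2^*\phi^*T_{\PP^4}(-1)\otimes\sO_B(p_1^*H-\Xi).
\]
The zeros of this section are the pairs $x\ne x'$ with $\phi(x)=\phi(x')$ and the tangent directions killed by $d\phi$. Their image under $p_1$ is the set of points that are not simple. This set is closed and invariant. By Propositions \ref{p-mirror} and \ref{p-exceptional} and Lemma \ref{l-nocurve} it is finite.

So each connected component of the zero set is a point or a fiber $\PP^1$ of $\Xi\to S$. On such a fiber $\mathcal E\cong\sO(1)^4$ is ample and globally generated. Hence every component contributes positively to $c_4(\mathcal E)$, by \cite[Theorem 12.1]{Fu}. But the double point formula \cite[Theorem 9.3]{Fu} gives
\[
 c_4(\mathcal E)=(H^2)^2-10H^2-5H\cdot K-2K^2+12=144-120-50+14+12=0 .
\]
So the zero set is empty.
\end{proof}

\section{The equations}\label{equations}

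We now regard $S$ as a surface in $\PP^4$, with ideal sheaf $\sI$. By Severi's theorem it is linearly normal. The nontrivial irreducible representations of $G$ are $U$, its Galois conjugate $U'$, a representation $V$ of dimension $4$, and $W$. All are self-dual. We record a character by its values at the identity, an involution, an element of order $3$, and $\rho$:
\[
 U=(3,-1,0,\gamma),\qquad V=(4,0,1,-1),\qquad W=(5,1,-1,0).
\]

\begin{lem}\label{l-characters}
The equivariant Euler characteristics of $\sO_S(k)$ and $\sI(k)$ are as follows.
\[
\begin{array}{c|c|c|c}
k&\chi(\sO_S(k))&S^kW&\chi(\sI(k))\\ \hline
1&(2,2,-1,-\gamma)&(5,1,-1,0)&U\\
2&(15,3,0,0)&(15,3,0,0)&0\\
3&(40,4,1,0)&(35,3,2,0)&-W\\
4&(77,5,-1,\gamma-1)&(70,6,-2,0)&-U-V\\
5&(126,6,0,1)&(126,6,0,1)&0
\end{array}
\]
\end{lem}

\begin{proof}
We obtain $\chi(\sO_S(k))$ from the ternary forms of degree $14k$ by subtracting the jets of order $2k-1$ at the $P_i$ and of order $4k-1$ at the $Q_j$. The dimension is $6k^2-5k+1$. An involution fixes two $P_i$ and two $Q_j$, so its trace is $(7k+1)-2k-4k=k+1$.

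Let $t_r(j)$ be the trace of a rotation by $2\pi/r$ on the forms of degree $j$. This is also its trace on the jets of order $j$ at its axis. Starting at $j=0$, the sequence $t_3$ has the period $1,0,0$ and $t_5$ has the period $1,\gamma,1,0,0$. The two remaining traces are $t_3(14k)-t_3(4k-1)$ and $t_5(14k)-t_5(2k-1)$.

The three nontrivial traces on $S^kW$ have the generating functions $(1+x)/(1-x^2)^3$, $(1-x)/(1-x^3)^2$ and $1/(1-x^5)$.
\end{proof}

\begin{prop}\label{p-cohomology}
We have $H^2(\sI(k))=0$ for $k\ge2$ and $H^0(\sI(4))=0$. Moreover $H^1(\sI(3))\cong W$ and $H^1(\sI(4))\cong U\oplus V$.
\end{prop}

\begin{proof}
Since $S$ is rational, $H^3(\sI(k))=0$ for $k\ge0$. By Lemma \ref{l-characters} and linear normality, $H^1(\sO_S(1))\cong U$. On a smooth hyperplane section $C$ the bundle $\sO_C(k)$ is nonspecial for $k\ge2$. So the equation of $C$ induces surjections $H^1(\sO_S(k-1))\to H^1(\sO_S(k))$ for $k\ge 2$.

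In particular $H^1(\sO_S(2))$ is a quotient of $W\otimes U$ of dimension at most $3$. As $W\otimes U$ has no invariants, the dimension is $0$ or $3$. If it were $3$, the determinant of the multiplication would define a cubic hypersurface inside the dual variety of $S$. But the dual variety is irreducible of degree $c_2(S)+2H\cdot K+3H^2=75$. So $H^2(\sI(k))=H^1(\sO_S(k))=0$ for $k\ge2$.

A smooth surface of degree at least $9$ on a cubic hypersurface is of general type \cite[Corollary 4.3]{DP}. So $H^0(\sI(3))=0$, and Lemma \ref{l-characters} gives $H^1(\sI(2))=0$ and $H^1(\sI(3))\cong W$. It follows that $C$ lies on no cubic.

Suppose $h^0(\sI(4))\ge3$. Then $C$ lies on three independent quartics. Two of them link $C$ to a locally Cohen--Macaulay curve $C'$ of degree $4$ and arithmetic genus $-4$. Since $H^0(\omega_C(-2))=0$, the curve $C'$ lies on no quadric. The third quartic gives a nonzero section of $\omega_{C'}$. Its annihilator defines a locally Cohen--Macaulay subcurve $C''$ with an injection $\sO_{C''}\to\omega_{C''}$. So $p_a(C'')\ge1$. Hence $C''\ne C'$ and $\deg C''\le3$. A locally Cohen--Macaulay space curve of degree $e$ has genus at most $\binom{e-1}{2}$, with equality only for plane curves \cite{Ha}. So $C''$ is a plane cubic. Then $C'$ lies in the union of its plane and a plane through the residual line, a contradiction.

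Thus $h^0(\sI(4))\le2$, and $G$ acts trivially on $H^0(\sI(4))$. By the character of $S^4W$ there are two independent invariant quartics, namely $A=(\sum s_i^2)^2$ and $A'=\sum s_i^4$. At $T_0$ we have $A=4A'\ne0$. On $E_\infty$ we have $A=520^2u^4v^4$ and $A'=75600\,u^4v^4$, so $A\neq4A'$. Hence $H^0(\sI(4))=0$, and Lemma \ref{l-characters} gives $H^1(\sI(4))$.
\end{proof}

Write $N_k=H^1(\sI(k))$. For $k\ge4$ we have $H^{j}(\sI(k-j))=0$ for $j\geq2$. The Koszul complex then shows that $W\otimes N_{k-1}\to N_k$ is surjective. In particular we obtain a subrepresentation
\[
 \fa:=N_4^*\subset W^*\otimes N_3^*\cong W\otimes W .
\]
Define a basis $x_0,\dots,x_4$ of $W$ by $s_k=\sum_j\zeta^{jk}x_j$, so that $s_\infty=-5x_0$. Then $\rho x_j=\zeta^jx_j$, and we say that $x_j$ has \emph{weight} $j\in\ZZ/5$. We write a tensor $\sum_kc_k\,x_k\otimes x_{r-k}$ of weight $r$ as the row $(c_0,\dots,c_4)$.

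\begin{prop}\label{p-a}
The weight spaces of $\fa$ are
\begin{align*}
 \fa_0&=\langle(0,1,2,-2,-1)\rangle,\\
 \fa_1&=\langle(6,0,1,-2,0),\ (3,-3,1,0,-1)\rangle,&\fa_2&=\langle(12,-10,18,1,4)\rangle,\\
 \fa_4&=\langle(6,0,-2,1,0),\ (3,-1,0,1,-3)\rangle,&\fa_3&=\langle(12,4,1,18,-10)\rangle .
\end{align*}
\end{prop}

\begin{proof}
We have $S^2W=\CC\oplus V\oplus W\oplus W$ and $\bigwedge^2W=U\oplus U'\oplus V$. The stabilizer $A_4$ of the triangle of $\sigma$ permutes
\[
 l_0=s_\infty+s_0,\qquad l_1=s_1+s_4,\qquad l_2=s_2+s_3
\]
cyclically, and $\sum l_i=0$. So it fixes $3l_0^2+(l_1-l_2)^2=2\sum l_i^2$ and $l_0\wedge(l_1-l_2)$. Each of these generates a quotient of the permutation representation $\CC\oplus V$, in which $V$ is the part of nonzero weight. We have
\[
 l_0=-4x_0+x_1+x_2+x_3+x_4,\qquad l_1-l_2=\sqrt5\,(x_1-x_2-x_3+x_4).
\]
Up to factors independent of $r$, the components of weight $r\ne0$ are
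\[
 \Sigma_r=6x_0x_r+x_{2r}x_{4r}-2x_{3r}^2,\qquad
 \Omega_r=\Bigl(\frac r5\Bigr)(2x_0\wedge x_r-x_{2r}\wedge x_{4r}),
\]
with the Legendre symbol. Here $xx'=x\otimes x'+x'\otimes x$ and $x\wedge x'=x\otimes x'-x'\otimes x$. So the copy of $V$ in $\fa$ is spanned by the $\lambda\Sigma_r+\mu\Omega_r$, for some $(\lambda:\mu)$.

View $W$ as the space of harmonic quadrics on $U$. Then the unique copy of $U$ in $W\otimes W$ is $\mathfrak{so}_3\subset\mathfrak{so}(W)=\bigwedge^2W$. It is spanned by
\[
 \Theta_0=x_1\wedge x_4+2x_2\wedge x_3,\qquad
 \Theta_r=3x_0\wedge x_r+x_{2r}\wedge x_{4r}\quad(r=\pm1).
\]
Indeed, $\Theta_0$ is the infinitesimal rotation about $e_\infty$. The vectors $\Theta_{\pm1}$ are determined by being orthogonal to $\Omega_{\pm1}$ for the invariant hermitian form, which has $\|x_j\|^2=6\|x_0\|^2$ for $j\ne0$.

We find $(\lambda:\mu)$ by restricting to $\Lambda=\Lambda_\infty$. The Koszul sequence
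\[
 0\to\sI(2)\to2\sI(3)\to\sI(4)\to\sI(4)|_\Lambda\to0
\]
is exact, and $H^2(\sI(3))=H^3(\sI(2))=0$. The kernel of $\sI|_\Lambda\to\sI_{S\cap\Lambda/\Lambda}$ has support of dimension at most $1$. So we get a surjection
\[
 N_4/(g_+N_3+g_-N_3)\to H^1(\sI_{S\cap\Lambda/\Lambda}(4))=H^1(\sI_{R/\Lambda}(2)).
\]
Here $R$ is residual to the conic $E_\infty$, whose equation has weight $0$. It consists of the seven reduced basepoints from the proof of Proposition \ref{p-exceptional}. The linear forms on $\Lambda$ have weights $0,\pm2$, so the weights $1$ and $-1$ occur once each among the quadratic forms. They occur twice each in $H^0(\sO_R(2))$: once from the orbit of five points, and once from the two points on $E_\infty$. So both occur in $H^1(\sI_{R/\Lambda}(2))$.

Dually, $\fa_1$ contains a nonzero row with $c_1=c_4=0$. We have
\[
 \Sigma_1=(6,6,1,-4,1),\quad\Omega_1=(2,-2,-1,0,1),\quad\Theta_1=(3,-3,1,0,-1).
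\]
Up to a factor the only such combination is $5\Sigma_1+3\Omega_1+8\Theta_1$. Hence $(\lambda:\mu)=(5:3)$, which gives the list.
\end{proof}

\begin{prop}\label{p-quintic}
$H^0(\sI(5))=H^1(\sI(5))=0$.
\end{prop}

\begin{proof}
The two spaces have the same dimension, by Lemma \ref{l-characters} and Proposition \ref{p-cohomology}. Since $S^2W\otimes N_3\to N_5$ is surjective, an element of $N_5^*$ of weight $w$ is a tensor $\sum t_{ik}\,x_i\otimes x_k\otimes x_{w-i-k}$. The matrix $(t_{ik})$ is symmetric, and its $i$-th row lies in $\fa_{w-i}$. Using $\sigma$ we may assume $w\in\{0,1,2\}$.

The rows $w$, $w+2$, $w+3$ are $a$, $b$, $c$ times the listed generators of $\fa_0$, $\fa_3$, $\fa_2$. The symmetry of the matrix gives
\[
\begin{array}{llll}
 w=0:\quad&2a=12b,\quad&-2a=12c,\quad&18b=18c,\\
 w=1:&-2a=4b,&-a=-10c,&-10b=c,\\
 w=2:&-a=b,&0=18c,&12b=4c .
\end{array}
\]
In each case $a=b=c=0$. The other two rows then have three zero entries each. They lie in $\fa_1$ and $\fa_4$, where a nonzero row has at most two zero entries. So $N_5=0$.
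\end{proof}

\begin{thm}\label{t-main}
There is an irreducible family of dimension at least $33$ of smooth rational surfaces in $\PP^4$ with $d=12$, $\pi=12$ and $K^2=-7$ that lie on no quintic hypersurface. Their ideals are generated by $23$ sextics. The family contains $S$, embedded by $|14L-2\sum E_i-4\sum F_j|$.
\end{thm}

\begin{proof}
The normal bundle $\mathcal N$ of $S$ is a quotient of $5\sO_S(1)$, so $H^2(\mathcal N)=0$. Every component of the Hilbert scheme through $S$ therefore has dimension at least
\[
 \chi(\mathcal N)=5\chi(\sO_S(1))-\chi(\sO_S)-\chi(T_S)=10-1+24=33 .
\]
Smoothness and rationality are open conditions in such a family of surfaces. So is the vanishing of $H^0(\sI(5))$ and of $H^j(\sI(6-j))$ for $j\ge1$. They hold for $S$ by Propositions \ref{p-embedding}, \ref{p-cohomology} and \ref{p-quintic}. On the resulting open set the ideals are $6$-regular and contain no quintic. So they are generated by $\chi(\sI(6))=210-187=23$ sextics.
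\end{proof}

\section{Surfaces of degree $11$}\label{eleven}

In this section $S\subset\PP^4$ is any smooth rational surface with $d=\pi=11$, with ideal sheaf $\sI$ and hyperplane class $H$. We use the following results from \cite[Section 6]{BR}, which build on \cite{Po}.
\begin{enumerate}
\item We have $h^1(\sI(3))=2$, $h^2(\sI(1))=3$, $h^2(\sI(2))=1$ and $h^2(\sI(3))=0$. The pair $(h^1(\sI(4)),h^1(\sI(5)))$ is $(1,0)$, $(2,0)$ or $(2,1)$. These are the three possible Hilbert functions.
\item There is a plane $P$ such that the curve component of $S\cap P$ is a quintic $C$. A linear form induces the zero map $H^2(\sI(1))\to H^2(\sI(2))$ if and only if it vanishes on $P$.
\item The complete linear system $|D|=|H-C|$ is a pencil without fixed component, and $0\le D^2\le2$. Its general member is a smooth irreducible curve of degree $6$ and genus $D^2$. The scheme $R$ residual to $C$ in $S\cap P$ has length $D^2$.
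\end{enumerate}
The curve $C$ is reduced by \cite[Lemma 2.1]{EF}. Because of its degree and genus, the general $D$ is not a plane curve.

\begin{lem}\label{l-Dsquare}
$D^2\le1$.
\end{lem}

\begin{proof}
Suppose $D^2=2$. Then $C\cdot D=4$, $C^2=1$, $K\cdot C=9$ and $K\cdot D=0$. An effective divisor in $|D-C|$ would be a line, but $(D-C)(D-C+K)=-14\neq-2$. So $H^0(\sO_S(D))$ injects into $H^0(\sO_C(D))$.

Let $\Delta=C\cap D$ for general $D$. Then $h^0(\sO_C(\Delta))\ge2$, and Riemann--Roch gives $h^0(\omega_C(-\Delta))\ge3$. As $\omega_C=\sO_C(2)$, the scheme $\Delta$ of length $4$ imposes dependent conditions on conics. So it lies on a line. The hyperplanes through this line show that $\sO_D(D)=\sO_D(H-\Delta)$ has two independent sections. Since $H^1(\sO_S)=0$ we get $h^0(\sO_S(D))\ge3$, which contradicts (3).
\end{proof}

\begin{lem}\label{l-lines}
$H^1(\sI(5)|_\ell)=0$ for every line $\ell\subset P$.
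\end{lem}

\begin{proof}
Let $r$ be the length of $R\cap\ell$. By Lemma \ref{l-Dsquare} we have $r\le1$. If $\ell\not\subset S$, then $\sI|_\ell$ modulo torsion is $\sO_\ell(-5-r)$, and the claim follows.

If $\ell\subset S$, then $\ell$ is a reduced component of $C$. From $(K+C)\cdot\ell=2$ we get $\ell^2=-3-D\cdot\ell$. So the conormal bundle $\sI|_\ell$ has rank $2$ and degree $-3+\ell^2=-6-D\cdot\ell$. The ideal of $S\cap P$ in $P$ is $\sI_{C/P}\,\sI_{R/P}$. Hence the image of $\sI|_\ell$ in the conormal bundle of $\ell$ in $P$ is $\sO_\ell(-5-r)$, and we obtain
\[
 0\to\sO_\ell(r-1-D\cdot\ell)\to\sI|_\ell\to\sO_\ell(-5-r)\to0 .
\]
Since $D$ is an irreducible sextic that is not plane, $D\cdot\ell\le5$. So both line bundles have degree at least $-6$.
\end{proof}

\begin{thm}\label{t-eleven}
Every smooth rational surface in $\PP^4$ with $d=\pi=11$ has $H^1(\sI(5))=0$.
\end{thm}

\begin{proof}
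Otherwise $h^1(\sI(4))=2$ and $h^1(\sI(5))=1$. Then there is a $3$-dimensional space $A$ of linear forms that induce the zero map between these groups. Let $\ell$ be the line defined by $A$. The Koszul complex gives a spectral sequence
\[
 E_1^{-i,j}={\textstyle\bigwedge^i}A\otimes H^j(\sI(k-i)),
\]
whose abutment in degree $1$ is $H^1(\sI(k)|_\ell)$. For $k=5$ the term $H^1(\sI(5))$ survives, by the choice of $A$ and because $H^2(\sI(3))=H^3(\sI(2))=0$. So $H^1(\sI(5)|_\ell)\ne0$. This implies $h^1(\sI(3)|_\ell)\ge3$. By Lemma \ref{l-lines} it also implies $\ell\not\subset P$.

For $k=3$ the only terms of total degree $1$ are $H^1(\sI(3))$ and $A\otimes H^2(\sI(2))\cong A$. Since $\ell\not\subset P$, the map $H^2(\sI(1))\to A^*$ given by multiplication has rank at least $2$, by (2). The differential $\bigwedge^2A\otimes H^2(\sI(1))\to A$ is the corresponding contraction, so it is surjective. Hence $h^1(\sI(3)|_\ell)\le h^1(\sI(3))=2$, a contradiction.
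\end{proof}

\begin{cor}
Every smooth rational surface in $\PP^4$ with $d=\pi=11$ belongs to one of the three families of \cite{Po} or to the family containing the surfaces of \cite{BEL}.
\end{cor}

\begin{proof}
By Theorem \ref{t-eleven} only the first two Hilbert functions occur. The surfaces with the first one form three irreducible families \cite{Po}. Those with the second one form a single irreducible family, which contains the surfaces of \cite{BEL}, by \cite{BR}.
\end{proof}

\section{Appendix}

To check \eqref{e-identities} we list coefficients by descending powers of $z$, for $p=1$.
\begin{align*}
 n^2&:\ 1,\,6,\,11,\,6,\,1\\
 n^4&:\ 1,\,12,\,58,\,144,\,195,\,144,\,58,\,12,\,1\\
 m&:\ 1,\,10,\,35,\,40,\,-35,\,-102,\,-35,\,40,\,35,\,10,\,1\\
 f_0+2f_1&:\ 1,\,0,\,-43,\,-90,\,335,\,1128,\,215,\,-1854,\,-1135,\,540,\,671,\,210,\,22\\
 -\tfrac13(f_1+4f_2)&:\ 15,\,0,\,-188,\,0,\,309,\,-780,\,-90,\,168,\,-35,\,-24
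\end{align*}
The fourth row is the convolution of the third with $(1,-10,22)$. The fifth row is the convolution of the first with $(15,-90,187,-222,109,-24)$.

\end{document}
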